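\documentclass[a4paper,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Electric dipole moments with an arbitrary $CP$-violating phase\\ in a three-loop model for neutrino mass and dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electric dipole moments are studied in the three-loop neutrino mass model of Aoki, Kanemura and Seto. Enomoto, Kanemura and Taniguchi found two benchmark scenarios in which the electron electric dipole moment (eEDM) cancels for particular values of the phase $\theta_5$ in the Higgs potential. We first derive a closed formula for the $CP$-odd electron--nucleon coupling $C_S$, which the same molecular experiments measure. It is seven times above its limit in both scenarios. We then construct a family of Higgs potentials in which the 125 GeV boson is purely $CP$-even and $C_S$ is below its limit for every $\theta_5$. In this family the two-loop eEDM is exactly $\sin\theta_5$ times a coefficient independent of $\theta_5$. A single value of $\tan\beta$, given in closed form, therefore satisfies the molecular bounds for all values of the phase, including the maximal one. We also give Yukawa couplings that reproduce the neutrino oscillation data while all $\mu\to e$ transitions vanish at one loop. In a benchmark scenario with $\tan\beta\simeq15.4$ and $|\lambda_5|\simeq1.6$, these couplings are below $0.15$. One $CP$-even tuning remains, and the baryon asymmetry is not evaluated.
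\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses, dark matter (DM) and the baryon asymmetry of the Universe (BAU) all call for physics beyond the standard model (SM). An extended Higgs sector can be related to each of them. Its new scalars can generate neutrino masses through loops, one of them can be stable, and its potential can supply the $CP$ violation and the first-order phase transition needed for electroweak baryogenesis (EWBG)~\cite{KRS}.

The model of Aoki, Kanemura and Seto (the AKS model)~\cite{AKS} combines these ideas at the TeV scale. It has two Higgs doublets, and a softly broken $Z_2$ symmetry forbids tree-level flavor-changing neutral currents. Its Higgs potential then has a single phase $\theta_5$, which is tightly constrained by searches for the electron electric dipole moment (eEDM)~\cite{JILA,ACME}. In Ref.~\cite{AEK}, the eEDM was canceled and the BAU was evaluated after giving up this symmetry.

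In Ref.~\cite{EKT}, Enomoto, Kanemura and Taniguchi kept the symmetry. They canceled the contribution of $\theta_5$ against a contribution of independent phases in the dark sector, and presented two benchmark scenarios with $|\mathrm{Im}\,\lambda_5|\simeq1.4$. An evaluation of the BAU based on these parameter regions has been announced~\cite{talk}; we have not seen its details. The cancellation in Ref.~\cite{EKT} selects the value of the phase. The two scenarios indicate that a change of $\theta_5$ by $0.005$ moves the eEDM by as much as the experimental limit. They also use Yukawa couplings as large as $2.85$, and their rates for $\mu\to3e$ are close to the bound.

In this paper, we show that the molecular bounds can be satisfied for \emph{every} value of $\theta_5$ with all masses and $\tan\beta$ held fixed. We take into account the $CP$-odd electron--nucleon coupling $C_S$, which was not considered in Ref.~\cite{EKT}. We find that it excludes both scenarios of that work. It also limits $|\mathrm{Im}\,\lambda_5|$ whenever the 125 GeV boson has SM-like couplings of the SM sign, however the eEDM is canceled. This leads us to the case in which its lepton couplings have the opposite sign. There we give a family of potentials for which the dependence of the eEDM and $C_S$ on $\theta_5$ factorizes exactly. We complete it with an analytic solution for the lepton flavor structure.

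Several ingredients come from earlier work on two Higgs doublet models (THDMs). The Higgs-mediated $C_S$ was studied in Refs.~\cite{Barr,JP,Cheung}, and we use the complete two-loop eEDM of Ref.~\cite{AGHP}. Cancellations at special values of $\tan\beta$ are known numerically~\cite{Inoue,Cheung,Biekotter}. Ref.~\cite{Cheung}, which is the closest to our mechanism, observed that their location near $\tan\beta=1$ is insensitive to a small $CP$-violating mixing angle. Wrong-sign Yukawa couplings were discussed in Ref.~\cite{wrong}, and $CP$ violation confined to the heavy scalars in Ref.~\cite{hidden}. Ref.~\cite{Cepedello} showed by numerical scans that minimal three-loop models, including this one, survive lepton-flavor-violating (LFV) searches only in narrow regions. To our knowledge, the bound in Eq.~(\ref{eq:bound}), the exact factorization in Eq.~(\ref{eq:main}) and their use in the AKS model are new.

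In Sec.~\ref{sec:model}, we define the model and the family of potentials. Neutrino mass, LFV processes and DM are treated in Sec.~\ref{sec:pheno}. In Sec.~\ref{sec:EDM}, we derive $C_S$, the eEDM and the cancellation condition. A benchmark scenario is given in Sec.~\ref{sec:BM}, and Sec.~\ref{sec:concl} contains discussions and our conclusion.

\section{The model}
\label{sec:model}

\subsection{Lagrangian}

The model contains two doublets $\phi_1$ and $\phi_2$. Leptons couple only to $\phi_1$ and quarks only to $\phi_2$ (the Type-X interaction). A real scalar $\eta$, a charged singlet $S^\pm$ and three Majorana fermions $N^\alpha$ are odd under an exact $Z_2$ symmetry. With the conventions of Ref.~\cite{EKT}, the potential is
\begin{align}
V={}&V_\mathrm{THDM}+\mu_S^2|S^+|^2+\frac{\mu_\eta^2}{2}\eta^2+\frac{\lambda_S}{4}|S^+|^4+\frac{\lambda_\eta}{4!}\eta^4+\frac{\xi}{2}|S^+|^2\eta^2\nonumber\\
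&+\sum_{a=1}^2|\phi_a|^2\Bigl(\rho_a|S^+|^2+\frac{\sigma_a}{2}\eta^2\Bigr)+\bigl(2\kappa\,\tilde\phi_1^\dagger\phi_2S^-\eta+\mathrm{h.c.}\bigr),\\
V_\mathrm{THDM}={}&\sum_{a=1}^2\Bigl(-\mu_a^2|\phi_a|^2+\frac{\lambda_a}{2}|\phi_a|^4\Bigr)+\lambda_3|\phi_1|^2|\phi_2|^2+\lambda_4|\phi_1^\dagger\phi_2|^2\nonumber\\
&+\Bigl(-\mu_{12}^2\phi_1^\dagger\phi_2+\frac{\lambda_5}{2}(\phi_1^\dagger\phi_2)^2+\mathrm{h.c.}\Bigr).
\end{align}
The dark sector couples to the charged leptons through
\begin{equation}
\mathcal L=-h_i^\alpha\,\overline{(N_R^\alpha)^c}\,\ell_R^i\,S^++\mathrm{h.c.}
\end{equation}

We write the neutral components as $(v_a+h_a+ia_a)/\sqrt2$, with $v_1=vc_\beta$, $v_2=vs_\beta$ and $v=246$ GeV. Here $s_\beta$, $c_\beta$ and $t_\beta$ stand for $\sin\beta$, $\cos\beta$ and $\tan\beta$. The phase is defined by $\lambda_5=\lambda_5^R+i\lambda_5^I=|\lambda_5|e^{i\theta_5}$. The stationary conditions include
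\begin{equation}
\mathrm{Im}\,\mu_{12}^2=\tfrac12\lambda_5^Iv_1v_2,\qquad
\mu_1^2=-M^2s_\beta^2+\tfrac12v^2\bigl(\lambda_1c_\beta^2+\lambda_{345}s_\beta^2\bigr),
\label{eq:stat}
\end{equation}
where $M^2=\mathrm{Re}\,\mu_{12}^2/(s_\beta c_\beta)$ and $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5^R$. In the basis $(h_1,h_2,A)$ with $A=-s_\beta a_1+c_\beta a_2$, the mass matrix is
\begin{equation}
\mathcal M=\begin{pmatrix}
\lambda_1v_1^2+M^2s_\beta^2&(\lambda_{345}v^2-M^2)s_\beta c_\beta&-\frac12\lambda_5^Iv^2s_\beta\\
(\lambda_{345}v^2-M^2)s_\beta c_\beta&\lambda_2v_2^2+M^2c_\beta^2&-\frac12\lambda_5^Iv^2c_\beta\\
-\frac12\lambda_5^Iv^2s_\beta&-\frac12\lambda_5^Iv^2c_\beta&M^2-\lambda_5^Rv^2
\end{pmatrix}.
\label{eq:M}
\end{equation}
Its eigenstates $H_a$ are defined by $(h_1,h_2,A)^\mathrm T=\mathcal R\,(H_1,H_2,H_3)^\mathrm T$. Their masses satisfy $m_1=125~\mathrm{GeV}<m_2\le m_3$.

We denote the couplings of $H_a$ by
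\begin{equation}
\mathcal L=-H_a\Bigl\{\frac{m_f}{v}\bar f\bigl(Z_f^a+iX_f^a\gamma_5\bigr)f+v\lambda_{aH}|H^+|^2+v\lambda_{aS}|S^+|^2\Bigr\},
\end{equation}
and its coupling to the weak bosons, in units of the SM value, by $Z_V^a$. With $q=u,d$, we have
\begin{align}
&Z_\ell^a=\mathcal R_{1a}/c_\beta,\qquad Z_q^a=\mathcal R_{2a}/s_\beta,\qquad Z_V^a=c_\beta\mathcal R_{1a}+s_\beta\mathcal R_{2a},\nonumber\\
&X_\ell^a=-t_\beta\mathcal R_{3a},\qquad X_u^a=-X_d^a=-\mathcal R_{3a}/t_\beta .
\label{eq:coup}
\end{align}

\subsection{Potentials with a $CP$-even 125 GeV boson}
\label{sec:family}

Writing the THDM potential as a sum of squares is a familiar device~\cite{HHG}. We define
\begin{equation}
D=|\phi_1|^2-|\phi_2|^2-\frac{v^2}{2}\cos2\beta,\qquad
P=\phi_1^\dagger\phi_2-\frac{v^2}{2}s_\beta c_\beta,\qquad
E=\tilde\phi_1^\dagger\phi_2,
\end{equation}
and consider, up to a constant, the family
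\begin{equation}
V_\mathrm{THDM}=\frac{m_1^2}{2v^2}D^2+\frac{2m_{H^\pm}^2}{v^2}|E|^2
+\frac{2m_3^2}{v^2}\bigl[\mathrm{Re}\,(e^{i\theta_5/2}P)\bigr]^2
+\frac{2m_2^2}{v^2}\bigl[\mathrm{Im}\,(e^{i\theta_5/2}P)\bigr]^2 .
\label{eq:family}
\end{equation}
Expanding it with $|E|^2=|\phi_1|^2|\phi_2|^2-|\phi_1^\dagger\phi_2|^2$, we obtain
\begin{align}
&\lambda_1=\lambda_2=\frac{m_1^2}{v^2},\qquad
\lambda_3=\frac{2m_{H^\pm}^2-m_1^2}{v^2},\qquad
\lambda_4=\frac{m_2^2+m_3^2-2m_{H^\pm}^2}{v^2},\qquad
\lambda_5=\frac{m_3^2-m_2^2}{v^2}e^{i\theta_5},\nonumber\\
&\mu_1^2=-\mu_2^2=\frac{m_1^2}{2}\cos2\beta,\qquad
\mu_{12}^2=\frac{s_\beta c_\beta}{2}\bigl[m_2^2+m_3^2+(m_3^2-m_2^2)e^{i\theta_5}\bigr].
\label{eq:lams}
\end{align}
The $Z_2$ symmetry of the doublets is thus broken only softly, as the model requires. Six of the eight parameters of the general potential at fixed $v$ remain free. Since $\mathrm{Re}\,\mu_{12}^2>0$, the rephasing-invariant phase $\arg[\lambda_5^*(\mu_{12}^2)^2]$ takes every value as $\theta_5$ goes around the circle.

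To first order in the fields, $D=v(c_\beta h_1-s_\beta h_2)$ and $P=\frac v2(H+iA)$, where $H=s_\beta h_1+c_\beta h_2$. The mass eigenstates can then be read from Eq.~(\ref{eq:family}):
\begin{equation}
H_1=-c_\beta h_1+s_\beta h_2,\qquad H_3+iH_2=e^{i\theta_5/2}(H+iA).
\end{equation}
For $a=2,3$, let $x_a$ and $y_a$ be the components of $H_a$ along $H$ and $A$:
\begin{equation}
(x_2,y_2)=\Bigl(\sin\frac{\theta_5}{2},\,\cos\frac{\theta_5}{2}\Bigr),\qquad
(x_3,y_3)=\Bigl(\cos\frac{\theta_5}{2},\,-\sin\frac{\theta_5}{2}\Bigr).
\label{eq:xy}
\end{equation}
Eq.~(\ref{eq:coup}) becomes
\begin{align}
&Z_\ell^1=-1,\qquad Z_q^1=1,\qquad Z_V^1=-\cos2\beta,\qquad X_f^1=0,\label{eq:H1}\\
&Z_\ell^a=t_\beta x_a,\quad Z_q^a=\frac{x_a}{t_\beta},\quad Z_V^a=x_a\sin2\beta,\quad X_\ell^a=-t_\beta y_a,\quad X_u^a=-X_d^a=-\frac{y_a}{t_\beta}.\label{eq:Ha}
\end{align}
For any $\theta_5$, the boson $H_1$ is $CP$-even and its Yukawa couplings have the SM magnitudes. The phase appears only in the mixing of $H_2$ and $H_3$, which is maximal at $\theta_5=\pm\pi/2$.

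We also need the cubic couplings. In the unitary gauge, $D$ contains $-\cos2\beta\,|H^+|^2$ and $P$ contains $-s_\beta c_\beta|H^+|^2$. In addition, $|E|^2=\frac12|H^+|^2(v+\sum_aZ_V^aH_a)^2$. Inserting these into Eq.~(\ref{eq:family}) gives
\begin{equation}
\lambda_{aH}=Z_V^a\,\frac{2m_{H^\pm}^2-m_a^2}{v^2}\qquad(a=1,2,3).
\label{eq:lH}
\end{equation}
The term $(\rho_1v_1h_1+\rho_2v_2h_2)|S^+|^2$ gives
\begin{equation}
\lambda_{1S}=\rho_2s_\beta^2-\rho_1c_\beta^2,\qquad
\lambda_{aS}=(\rho_1+\rho_2)s_\beta c_\beta\,x_a\qquad(a=2,3).
\label{eq:lS}
\end{equation}

\subsection{Theoretical constraints}

For $\rho_1=-\rho_2=\rho$, the stability of the full potential can be shown directly. The terms $\mu_S^2|S^+|^2+\sum_a\rho_a|\phi_a|^2|S^+|^2$ equal $m_S^2|S^+|^2+\rho D|S^+|^2$. If $m_S^2$, $\mu_\eta^2$, $\lambda_\eta$ and $\sigma_a$ are non-negative, the only terms of indefinite sign are contained in
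\begin{equation}
\frac{m_1^2}{2v^2}D^2+\rho D|S^+|^2+\frac{\lambda_S}{4}|S^+|^4,\qquad
\frac{2m_{H^\pm}^2}{v^2}|E|^2+\bigl(2\kappa ES^-\eta+\mathrm{h.c.}\bigr)+\frac{\xi}{2}|S^+|^2\eta^2 .
\end{equation}
These two quadratic forms are non-negative when
\begin{equation}
\rho^2\le\frac{\lambda_Sm_1^2}{2v^2},\qquad \kappa^2\le\frac{\xi\,m_{H^\pm}^2}{4v^2}.
\label{eq:stab}
\end{equation}
Then $V\ge0$ everywhere, while $V=0$ in our vacuum. The vacuum is therefore a global minimum at tree level for every $\theta_5$. For perturbativity, we adopt the requirement of Ref.~\cite{EKT} that all quartic couplings be smaller than three.

\subsection{Experimental constraints}

Molecular experiments are sensitive both to the eEDM $d_e$ and to the interaction
\begin{equation}
\mathcal L=C_S\frac{G_F}{\sqrt2}\,(\bar e\,i\gamma_5e)(\bar{\mathcal N}\mathcal N),
\end{equation}
where $\mathcal N$ is the nucleon. Each molecule measures a combination $d_M=d_e+r_MC_S$. The two coefficients have the same sign, with $|r_\mathrm{HfF}|\simeq0.9\times10^{-20}\,e\,$cm and $|r_\mathrm{ThO}|\simeq1.5\times10^{-20}\,e\,$cm. The limits at 90\% confidence level are~\cite{JILA,ACME}
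\begin{equation}
|d_\mathrm{HfF}|<4.1\times10^{-30}\,e\,\mathrm{cm},\qquad|d_\mathrm{ThO}|<1.1\times10^{-29}\,e\,\mathrm{cm}.
\label{eq:mol}
\end{equation}
Because the coefficients differ, a large $C_S$ cannot be hidden in both molecules by adjusting $d_e$. The joint fit of Ref.~\cite{JILA}, with $d_e$ left free, gives
\begin{equation}
|C_S|<1.9\times10^{-9}.
\label{eq:CSlim}
\end{equation}

At the LHC, the rate of $H_1\to\tau\tau$ agrees with the SM~\cite{LHC}, and its $CP$ angle is below $41^\circ$ at 95\% confidence level~\cite{CMStau}. Eq.~(\ref{eq:H1}) satisfies both conditions. For the direct searches and flavor observables, we use the criteria of Ref.~\cite{EKT}. For additional Higgs bosons of a few hundred GeV, they are met if $t_\beta\gtrsim15$.

\section{Phenomenology}
\label{sec:pheno}

\subsection{Neutrino mass}

We take a common mass $m_N$ for the $N^\alpha$ and regard $h_i=(h_i^1,h_i^2,h_i^3)$ as a vector. The three-loop neutrino mass matrix is~\cite{AEK,EKT}
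\begin{equation}
M_{ij}=\mu_0\,\frac{m_{\ell^i}m_{\ell^j}}{m_e^2}\;h_i\cdot h_j,\qquad
\mu_0=\frac{(\kappa t_\beta)^2m_e^2}{(16\pi^2)^3\Lambda},
\label{eq:Mnu}
\end{equation}
where the dot product involves no complex conjugation. The scale $\Lambda$ is a loop function of $m_{H^\pm}$, $m_S$, $m_\eta$ and $m_N$. It is homogeneous of degree one in these masses and does not depend on $\theta_5$.

We consider $M_{ee}=0$. This requires the three numbers $m_{\nu^a}|U_{ea}|^2$, where $U$ is the lepton mixing matrix, to form a triangle. The two Majorana phases then close it. For the normal ordering with $m_{\nu^1}=5$ meV, these numbers are $3.4$, $3.0$ and $1.1$ meV. The condition can thus be met with the measured mixing angles and any Dirac phase $\delta$.

We introduce the vectors $n_\pm=(1,\pm i,0)/\sqrt2$ and $n_3=(0,0,1)$, which satisfy
\begin{equation}
n_\pm\cdot n_\pm=n_\pm\cdot n_3=0,\qquad n_+\cdot n_-=n_3\cdot n_3=1,\qquad n_+^\dagger n_-=n_+^\dagger n_3=0 .
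\end{equation}
Their use amounts to combining $N^1$ and $N^2$ into a Dirac fermion, as is done in low-scale seesaw models~\cite{KS}. Writing $h_i=m_eY_i/(m_{\ell^i}\sqrt{\mu_0})$, we take
\begin{equation}
Y_e=u\,n_+,\qquad
Y_\mu=\frac{M_{e\mu}}{u}\,n_-+\sqrt{M_{\mu\mu}}\,n_3,\qquad
Y_\tau=\frac{M_{e\tau}}{u}\,n_-+up\,n_++q\,n_3,
\label{eq:texture}
\end{equation}
where $u\neq0$ is arbitrary. The $ee$, $e\mu$, $e\tau$ and $\mu\mu$ elements of Eq.~(\ref{eq:Mnu}) hold identically. The remaining two give $q=(M_{\mu\tau}-M_{e\mu}p)/\sqrt{M_{\mu\mu}}$ and
\begin{equation}
M_{e\mu}^2\,p^2+2(M_{e\tau}M_{\mu\mu}-M_{e\mu}M_{\mu\tau})\,p+M_{\mu\tau}^2-M_{\mu\mu}M_{\tau\tau}=0 .
\label{eq:p}
\end{equation}
A solution exists whenever $M_{\mu\mu}\neq0$ and $(M_{e\mu},M_{e\tau})\neq(0,0)$. Hence Eq.~(\ref{eq:texture}) reproduces any such mass matrix with $M_{ee}=0$.

\subsection{Lepton flavor violation}

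For a common $m_N$, the loop functions factor out of the sums over $\alpha$. The dipole and penguin amplitudes for $\ell^i\to\ell^j$ are then proportional to $h_j^\dagger h_i$. The box diagrams for $\mu\to3e$ are proportional to $(h_e^\dagger h_\mu)(h_e^\dagger h_e)$ or to $(h_\mu\cdot h_e)(h_e\cdot h_e)^*$. Eq.~(\ref{eq:texture}) gives
\begin{equation}
h_e^\dagger h_\mu=0,\qquad h_e\cdot h_e=0 .
\end{equation}
Therefore $\mu\to e\gamma$, $\mu\to3e$ and $\mu$--$e$ conversion all vanish at one loop, for any $m_N$, $m_S$ and $u$.

\subsection{Dark matter}

The DM particle is $\eta$. We take $\sigma_1=0$ and $m_\eta$ slightly below $m_1/2$, so that $\eta$ annihilates through the $H_1$ resonance. By Eq.~(\ref{eq:H1}), the annihilation rate at large $t_\beta$ is that of the real singlet model, and it does not depend on $\theta_5$. In that model, the observed abundance is obtained near the resonance with a portal coupling between $10^{-4}$ and $10^{-3}$~\cite{DM}. We take over this solution without recomputing it.

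The spin-independent cross section is
\begin{equation}
\sigma_\mathrm{SI}\simeq\frac{\sigma_2^2f_\mathcal N^2m_\mathcal N^4}{4\pi m_1^4(m_\eta+m_\mathcal N)^2}\simeq2.4\times10^{-42}\,\sigma_2^2~\mathrm{cm}^2
\end{equation}
for $m_\eta=62$ GeV, where $f_\mathcal N=0.308\pm0.018$~\cite{fN}. For $\sigma_2<9\times10^{-4}$, it lies below the lowest point of the LZ limit, $2.2\times10^{-48}~\mathrm{cm}^2$~\cite{LZ}.

\section{Electric dipole moments}
\label{sec:EDM}

\subsection{The electron--nucleon coupling}

We begin with the general potential. Since all quarks share the factor $Z_q^a$, the nucleon couples to $H_a$ with strength $Z_q^af_\mathcal Nm_\mathcal N/v$. Tree-level exchange gives
\begin{equation}
C_S=2m_ef_\mathcal Nm_\mathcal N\,\Pi(0)\simeq1.9\times10^{-8}\;\Xi,\qquad
\Pi(Q^2)=\sum_a\frac{X_\ell^aZ_q^a}{Q^2+m_a^2},
\label{eq:CS}
\end{equation}
where $\Xi=m_1^2\,\Pi(0)$. Eq.~(\ref{eq:CSlim}) thus requires $|\Xi|<0.10$.

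By Eq.~(\ref{eq:coup}), $\Pi=-c_\beta^{-1}[(Q^2+\mathcal M)^{-1}]_{23}$. The relevant cofactor is
\begin{equation}
\mathcal M_{12}\mathcal M_{13}-(Q^2+\mathcal M_{11})\mathcal M_{23}
=\tfrac12\lambda_5^Iv^2c_\beta\bigl(Q^2+\mathcal M_{11}-t_\beta\mathcal M_{12}\bigr).
\end{equation}
Eq.~(\ref{eq:stat}) gives $\mathcal M_{11}-t_\beta\mathcal M_{12}=2\hat\mu^2$ with $\hat\mu^2=\lambda_1v_1^2-\mu_1^2$. Consequently,
\begin{equation}
\Pi(Q^2)=-\frac{\lambda_5^Iv^2}{2}\,\frac{Q^2+2\hat\mu^2}{\prod_a(Q^2+m_a^2)},\qquad
\Xi=-\frac{\lambda_5^Iv^2\hat\mu^2}{m_2^2m_3^2}.
\label{eq:Xi}
\end{equation}
No parameter of the dark sector appears in this formula.

Scenario I of Ref.~\cite{EKT} has $\lambda_5^I=1.43$, $m_2=224$ GeV and $m_3=391$ GeV, and its parameters give $\hat\mu^2\simeq(255~\mathrm{GeV})^2$. We obtain
\begin{equation}
|\Xi|\simeq0.73,\qquad|C_S|\simeq1.4\times10^{-8},
\end{equation}
which is seven times the limit. Scenario II has nearly the same Higgs sector and gives $|\Xi|\simeq0.76$. Both scenarios are therefore excluded, whatever the value of $d_e$.\footnote{They also conflict with $H_1\to\tau\tau$. The mixing matrix of Scenario I gives $Z_\ell^1\simeq1.78$ and $|X_\ell^1|\simeq1.05$, so that the partial width is $4.3$ times the SM value. Ref.~\cite{EKT} writes the $\tan\beta$ term of $Z_\ell^a$ with the opposite sign. That sign would give $Z_\ell^1\simeq0.22$ and a $CP$ angle of $78^\circ$, which is also excluded. The value of $|\Xi|$ is the same in both cases.}

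The difficulty is not specific to these two points. We eliminate $\hat\mu^2$ from $\Xi$ by using the residue of $\Pi$ at $Q^2=-m_1^2$, which is $X_\ell^1Z_q^1$. This gives
\begin{equation}
\Xi=X_\ell^1Z_q^1\Bigl(1-\frac{m_1^2}{m_2^2}\Bigr)\Bigl(1-\frac{m_1^2}{m_3^2}\Bigr)-\frac{\lambda_5^Iv^2m_1^2}{2m_2^2m_3^2}.
\label{eq:Xi2}
\end{equation}
The third row of the eigenvalue equation for $H_1$ reads
\begin{equation}
X_\ell^1=-\frac{\lambda_5^Iv^2s_\beta^2\,(Z_\ell^1+Z_q^1)}{2(\mathcal M_{33}-m_1^2)}.
\label{eq:X1}
\end{equation}
Let $\omega=s_\beta^2Z_q^1(Z_\ell^1+Z_q^1)$. If $\omega\ge0$, the two terms of Eq.~(\ref{eq:Xi2}) have the same sign. Using $m_1^2<\mathcal M_{33}\le m_3^2$, we find
\begin{equation}
|\Xi|\ge\frac{|\lambda_5^I|v^2}{2m_3^2}\Bigl\{\omega\Bigl(1-\frac{m_1^2}{m_2^2}\Bigr)+\frac{m_1^2}{m_2^2}\Bigr\}.
\end{equation}
SM-like couplings of the SM sign give $\omega\simeq2$ at large $t_\beta$. For any $\omega\ge1$, the expression in braces is at least one, and the experimental limit implies
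\begin{equation}
|\lambda_5^I|<0.2\,\frac{m_3^2}{v^2}.
\label{eq:bound}
\end{equation}
For example, $|\lambda_5^I|<0.51$ at $m_3=391$ GeV. No cancellation in $d_e$ can relax this bound.

The LHC data fix $|Z_\ell^1|$ and $|Z_q^1|$ to be close to one. A larger $|\lambda_5^I|$ at these masses therefore requires $Z_\ell^1\simeq-Z_q^1$. This is why we introduced the family in Eq.~(\ref{eq:family}). There Eq.~(\ref{eq:lams}) gives $\hat\mu^2=m_1^2/2$, so that
\begin{equation}
\Xi=-\frac{\sin\theta_5}{2}\Bigl(\frac{m_1^2}{m_2^2}-\frac{m_1^2}{m_3^2}\Bigr).
\label{eq:XiF}
\end{equation}
Hence $|\Xi|<m_1^2/(2m_2^2)$. The limit on $C_S$ is satisfied for all $\theta_5$, $m_3$ and $t_\beta$ as soon as $m_2>280$ GeV.

\subsection{The electron electric dipole moment}

At first order in $m_e$, the eEDM starts at two loops. The $Z_2$-odd lines in any diagram form closed loops, so the diagrams can be classified by their number of $h$ vertices.

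Diagrams with four $h$ vertices were evaluated in Refs.~\cite{EKT,AT}. Their sum has the form
\begin{equation}
d_e^h=\sum_{\alpha,\beta,j}\mathrm{Im}\bigl[(h_e^\beta h_j^\beta)^*h_e^\alpha h_j^\alpha\bigr]\,J(m_{N^\alpha},m_{N^\beta},m_S)
\end{equation}
with a real function $J$. For a common $m_N$, it is proportional to $\sum_j\mathrm{Im}\,|h_e\cdot h_j|^2$ and vanishes.

In diagrams with two $h$ vertices, a Majorana mass insertion is not possible, because nothing else at this order can compensate the change of lepton number. The $h$ couplings then appear in the real combination $|h_e^\alpha|^2$. A phase can enter only through a Higgs Yukawa vertex on the electron line, and only one such vertex is allowed at first order in $m_e$. The $H_a$ line leaving it must end on $S^\pm$. These diagrams are thus proportional to $X_\ell^a\lambda_{aS}$.

Diagrams without $h$ vertices consist of those of the THDM and those with a loop of $S^\pm$ or $\eta$. Such a loop, inserted as a self-energy, either carries no phase or requires two electron Yukawa vertices. It induces no $H_a$--$Z$ mixing, by charge conjugation. It induces no $H^\pm$--$W^\pm$ mixing, since $S^\pm$ and $\eta$ are isospin singlets. What remains are the Barr--Zee diagrams~\cite{BZ} with an $S^\pm$ loop, which are again proportional to $X_\ell^a\lambda_{aS}$. Neither of these two contributions of $S^\pm$ was included in Ref.~\cite{EKT}.

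Combining them with the complete THDM result, Eq.~(43) of Ref.~\cite{AGHP}, we have
\begin{align}
d_e=d_0\sum_{a=1}^3\Bigl\{&\sum_f\bigl[X_\ell^aZ_f^a\,T_f(m_a)+X_f^aZ_\ell^a\,\tilde T_f(m_a)\bigr]\nonumber\\
&+X_\ell^a\bigl[Z_V^a\,W(m_a)+\lambda_{aH}P_H(m_a)+\lambda_{aS}P_S(m_a)\bigr]\Bigr\},
\label{eq:de}
\end{align}
where $d_0=\sqrt2\,e\,\alpha G_Fm_e/(64\pi^3)\simeq6.5\times10^{-28}\,e\,$cm. In the equation numbering of Ref.~\cite{AGHP}, the functions are the following:
\begin{itemize}
\item $T_f$ and $\tilde T_f$ are the coefficients of the two coupling structures in Eqs.~(24) and (25).
\item $P_H$ is the sum of the coefficients of $X_\ell^a\lambda_{aH}$ in Eqs.~(27)--(29).
\item $W$ is the sum of the coefficients of $X_\ell^aZ_V^a$ in Eqs.~(32), (33), (36), (38) and (40).
\end{itemize}
The function $P_S$ collects the two contributions of $S^\pm$. We will not need its explicit form. All of these functions are real. Apart from SM parameters, they depend only on masses and, in the case of $P_S$, on $\sum_\alpha|h_e^\alpha|^2$.

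We now insert Eqs.~(\ref{eq:H1})--(\ref{eq:lS}). Every term in Eq.~(\ref{eq:de}) contains a pseudoscalar coupling, so $H_1$ drops out. For $a=2,3$, the products of couplings are
\begin{align}
&X_\ell^aZ_q^a=X_u^aZ_\ell^a=-X_d^aZ_\ell^a=-x_ay_a,\qquad X_\ell^aZ_\ell^a=-t_\beta^2\,x_ay_a,\qquad X_\ell^aZ_V^a=-2s_\beta^2\,x_ay_a,\nonumber\\
&X_\ell^a\lambda_{aH}=-2s_\beta^2\,\frac{2m_{H^\pm}^2-m_a^2}{v^2}\,x_ay_a,\qquad X_\ell^a\lambda_{aS}=-s_\beta^2(\rho_1+\rho_2)\,x_ay_a .
\end{align}
All of them are proportional to $x_ay_a$, and Eq.~(\ref{eq:xy}) gives $x_2y_2=-x_3y_3=\frac12\sin\theta_5$. We therefore obtain
\begin{equation}
d_e=\frac{d_0}{2}\,\sin\theta_5\,\bigl(\mathcal A+\mathcal B\,s_\beta^2+\mathcal C\,t_\beta^2\bigr).
\label{eq:main}
\end{equation}
With the notation $\Delta[F]=F(m_3)-F(m_2)$, the coefficients are
\begin{align}
\mathcal A&=\Delta\Bigl[\sum_u(T_u+\tilde T_u)+\sum_d(T_d-\tilde T_d)\Bigr],\qquad
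\mathcal C=\Delta\Bigl[\sum_\ell(T_\ell+\tilde T_\ell)\Bigr],\nonumber\\
\mathcal B&=\Delta\Bigl[2W+\frac{2(2m_{H^\pm}^2-m^2)}{v^2}P_H+(\rho_1+\rho_2)P_S\Bigr].
\label{eq:ABC}
\end{align}
They depend on neither $\theta_5$ nor $t_\beta$. No expansion in $\theta_5$, $\cot\beta$ or the mass splitting has been made in deriving Eq.~(\ref{eq:main}).

\subsection{Cancellation for every value of the phase}

By Eq.~(\ref{eq:XiF}), $C_S$ has the same dependence on $\theta_5$ as $d_e$. The molecular signal $d_M$ is thus given by Eq.~(\ref{eq:main}) with $\mathcal A$ replaced by
\begin{equation}
\mathcal A_M=\mathcal A-2m_ef_\mathcal Nm_\mathcal N\,\frac{r_M}{d_0}\Bigl(\frac1{m_2^2}-\frac1{m_3^2}\Bigr).
\end{equation}
We cancel the signal in $\mathrm{HfF}^+$, for which the limit is stronger. The condition is
\begin{equation}
\mathcal C\,t_\beta^4+\Sigma\,t_\beta^2+\mathcal A_\mathrm{HfF}=0,\qquad\Sigma=\mathcal A_\mathrm{HfF}+\mathcal B+\mathcal C .
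\end{equation}
If $\mathcal A_\mathrm{HfF}$ and $\mathcal C$ are negative and $\Sigma>2\sqrt{\mathcal A_\mathrm{HfF}\mathcal C}$, there are two positive roots. The larger one is
\begin{equation}
\tan^2\beta_*=\frac{\Sigma+\sqrt{\Sigma^2-4\mathcal A_\mathrm{HfF}\mathcal C}}{2|\mathcal C|}.
\label{eq:root}
\end{equation}
At $\beta=\beta_*$, we have for every $\theta_5$
\begin{equation}
d_\mathrm{HfF}=0,\qquad
|d_\mathrm{ThO}|=|r_\mathrm{ThO}-r_\mathrm{HfF}|\,|C_S|<5.7\times10^{-29}\,\frac{m_1^2}{m_2^2}\,|\sin\theta_5|\;e\,\mathrm{cm}.
\end{equation}
Both limits in Eq.~(\ref{eq:mol}) are then satisfied for all phases if $m_2\gtrsim290$ GeV. The terms that cancel come from the same phase, so no relation between independent phases is needed.

\section{Numerical evaluations and a benchmark scenario}
\label{sec:BM}

It remains to show that Eq.~(\ref{eq:root}) has a solution in a region compatible with the other constraints. The numbers below come from evaluating closed formulas at one point. No parameter scan or numerical integration is involved.

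\subsection{The Higgs sector and the eEDM}

We choose
\begin{align}
&m_2=m_{H^\pm}=313~\mathrm{GeV},\qquad m_3=\sqrt2\,m_2\simeq443~\mathrm{GeV},\nonumber\\
&m_S=260~\mathrm{GeV},\qquad m_\eta\simeq62~\mathrm{GeV},\qquad m_N=2~\mathrm{TeV},\nonumber\\
&\rho_1=-\rho_2=0.6,\qquad\kappa=1,\qquad\xi=2.5,\qquad\lambda_S=2.9,\qquad\lambda_\eta=1,
\end{align}
and leave $\theta_5$ arbitrary. Eq.~(\ref{eq:lams}) gives
\begin{equation}
\lambda_1=\lambda_2\simeq0.258,\qquad\lambda_3\simeq2.98,\qquad\lambda_4=|\lambda_5|\simeq1.62 .
\end{equation}
All quartic couplings are below three. Eq.~(\ref{eq:stab}) holds, since $0.36<0.374$ and $1<1.01$. The function $P_S$ drops out because $\rho_1+\rho_2=0$. The function $P_H$ is needed only at $m_2$, because $\lambda_{3H}=0$.

The loop functions are listed in Table~\ref{tab:loop}. We use $m_W=80.4$ GeV, $m_Z=91.2$ GeV, $m_t=163$ GeV and $m_\tau=1.777$ GeV. Inside the loop functions we set $\cos\theta_W=m_W/m_Z$ and $\pi\alpha=m_W^2\sin^2\theta_W/v^2$. The two charged-current entries of $W$ are large because each contains terms enhanced by $m^2/m_W^2$, which cancel in the sum. Quarks other than the top change $\mathcal A$ by about $10^{-3}$.

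\begin{table}[t]
\caption{Loop functions in the benchmark scenario. Equation numbers and the function $\Phi$ are those of Ref.~\cite{AGHP}. The first block lists the main special functions, with $w=m_W^2/m^2$.}
\label{tab:loop}
\begin{tabular}{|l|r|r|}\hline
 & $m=m_2$ & $m=m_3$\\ \hline
$\Phi(w)$ & $11.18936$ & $15.36862$\\
$\mathrm{Li}_2(1-1/w)$ & $-5.08707$ & $-7.31647$\\
$\Phi(m_{H^\pm}^2/m^2,\,w)$ & $4.7672$ & $7.1087$\\
$\Phi(m_t^2/m^2)$ & $5.291$ & $7.774$\\ \hline
$W$: photon, Eq.~(32) & $24.35$ & $41.58$\\
$W$: $Z$ boson, Eq.~(33) & $3.49$ & $5.31$\\
$W$: charged current, Eq.~(36) & $129.19$ & $303.15$\\
$W$: neutral kite, Eq.~(38) & $-0.20$ & $-0.13$\\
$W$: charged kite, Eq.~(40) & $-163.49$ & $-353.10$\\
$W$: sum before rounding & $-6.679$ & $-3.191$\\ \hline
$T_t+\tilde T_t$, Eqs.~(24) and (25) & $13.17+0.28$ & $9.72+0.21$\\
$\sum_\ell(T_\ell+\tilde T_\ell)$, Eqs.~(24) and (25) & $0.02655$ & $0.01511$\\
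$P_H$, Eqs.~(27), (28) and (29) & $0.425+0.017-0.219$ & not needed\\ \hline
\end{tabular}
\end{table}

Eq.~(\ref{eq:ABC}) gives
\begin{equation}
\mathcal A\simeq-3.51,\qquad\mathcal B\simeq6.25,\qquad\mathcal C\simeq-0.0114,\qquad|\mathcal A_\mathrm{HfF}-\mathcal A|\simeq0.02 .
\end{equation}
The bracket in Eq.~(\ref{eq:main}) is $+1.5$ at $t_\beta=10$ and $-1.8$ at $t_\beta=20$. The existence of a root is therefore insensitive to rounding. From Eq.~(\ref{eq:root}),
\begin{equation}
\tan\beta_*\simeq15.4 .
\end{equation}
The $C_S$ term shifts the root by only $0.06$, so its sign does not matter at this accuracy. At the root, the $W$ loop is canceled by the top, $\tau$ and $H^\pm$ loops, and
\begin{equation}
|C_S|\simeq7.5\times10^{-10}\,|\sin\theta_5|,\qquad|d_\mathrm{ThO}|\simeq4.5\times10^{-30}\,|\sin\theta_5|\;e\,\mathrm{cm}.
\end{equation}
Both are about $40\%$ of their limits at the maximal phase.

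The coupling of $H_1$ to the weak bosons is $Z_V^1\simeq0.992$. Since $m_{H^\pm}=m_2$, the $T$ parameter vanishes up to terms proportional to $\sin^22\beta\simeq0.017$, and the formulas of Ref.~\cite{Grimus} give $|T|\lesssim0.01$. The $W$, top, $H^\pm$ and $S^\pm$ loops contribute $-8.25$, $1.84$, $0.31$ and $-0.09$ to the amplitude of $H_1\to\gamma\gamma$, whose SM value is $-6.48$. Its ratio to the SM value is thus about $0.95$. The ATLAS and CMS results are $1.01\pm0.06$ and $1.10\pm0.08$~\cite{LHC}, which are one and two standard deviations higher.

\subsection{Neutrino mass and the LFV decays}

Ref.~\cite{EKT} gives $\Lambda=269$ GeV for $(m_{H^\pm},m_S,m_\eta,m_N)=(391,325,63,2500)$ GeV. It gives $277$ GeV when $m_\eta$ is raised to $250$ GeV. Our masses are $0.8$ times these, with $m_\eta$ lying between the two cases. By homogeneity we take $\Lambda\simeq215$ GeV, which gives $\mu_0\simeq0.073$ meV. An error in $\Lambda$ would only rescale $h_i$ and would affect none of the cancellations.

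For an explicit solution, we also set $M_{e\mu}=0$, which is a well-known two-zero texture~\cite{FGM}. The first row of $M^*=U\,\mathrm{diag}(m_{\nu^a})\,U^\mathrm T$ then gives
\begin{equation}
m_{\nu^a}=|M_{e\tau}|\,|U_{\tau a}|/|U_{ea}| .
\end{equation}
We use the best-fit values of Ref.~\cite{NuFIT}: $\sin^2\theta_{12}=0.308$, $\sin^2\theta_{23}=0.470$, $\sin^2\theta_{13}=0.02215$, $\Delta m_{21}^2=7.49\times10^{-5}~\mathrm{eV}^2$ and $\Delta m_{31}^2=2.513\times10^{-3}~\mathrm{eV}^2$. The ratio of the two splittings is reproduced for $\cos\delta\simeq-0.54$. The solution $\delta\simeq238^\circ$ is consistent with the fitted value $(212^{+26}_{-41})^\circ$. We find
\begin{equation}
m_{\nu^a}\simeq(5.5,\,10.3,\,50.4)~\mathrm{meV},\qquad
(|M_{e\tau}|,|M_{\mu\mu}|,|M_{\mu\tau}|)\simeq(10.4,\,26.3,\,22.9)~\mathrm{meV}.
\end{equation}

In this case Eq.~(\ref{eq:p}) gives $p=-M_{e\tau}(M^{-1})_{ee}/2$, so that $|p|\le|M_{e\tau}|/(2m_{\nu^1})<1$. We choose $u^2=|M_{e\tau}|\,m_e/m_\tau$. Up to the phases of the coefficients, Eq.~(\ref{eq:texture}) becomes
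\begin{equation}
h_e\simeq0.20\,n_+,\qquad h_\mu\simeq0.092\,n_3,\qquad h_\tau\simeq0.20\,n_-+0.0047\,n_3+\epsilon\,n_+,
\end{equation}
with $|\epsilon|<6\times10^{-5}$. The one-loop formulas of Ref.~\cite{EKT} give branching ratios of about $10^{-16}$ for $\tau\to\mu\gamma$ and $\tau\to\mu\mu\bar e$, and smaller values for the other $\tau$ decays. Table~\ref{tab:comp} compares our scenario with Scenario I of that work.

\begin{table}[t]
\caption{Comparison with Ref.~\cite{EKT}. The last column holds for every $\theta_5$.}
\label{tab:comp}
\begin{tabular}{|l|c|c|}\hline
 & Scenario I of Ref.~\cite{EKT} & This paper\\ \hline
Range of $\theta_5$ with the cancellation & about $\pm0.005$ & all values\\
$|\lambda_5^I|$ & $1.43$ & $1.62\,|\sin\theta_5|$\\
$|C_S|$ (limit $1.9\times10^{-9}$) & $1.4\times10^{-8}$ & $\le7.5\times10^{-10}$\\
$\Gamma(H_1\to\tau\tau)/\Gamma_\mathrm{SM}$ & $4.3$ & $1$\\
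Largest $|h_i^\alpha|$ & $2.85$ & $0.14$\\
$\mathrm{Br}(\mu\to e\gamma)$ at one loop & $3.0\times10^{-14}$ & $0$\\
$\mathrm{Br}(\mu\to3e)$ at one loop & $4.7\times10^{-13}$ & $0$\\ \hline
\end{tabular}
\end{table}

\section{Discussions and conclusion}
\label{sec:concl}

Our mechanism removes the tuning of the phase, but it does not remove all tuning. The $\mathrm{HfF}^+$ limit requires $|t_\beta-\tan\beta_*|\lesssim0.04/|\sin\theta_5|$, which is $0.2\%$ at the maximal phase. Moreover, the relations in Eq.~(\ref{eq:lams}) are not protected by a symmetry. Eq.~(\ref{eq:main}) is exact at two loops and Eq.~(\ref{eq:XiF}) at tree level. Higher orders, which we have not computed, will move $\tan\beta_*$ by more than this width and may make it depend on $\theta_5$.

The scenario can be tested in several ways. Only one combination of $d_e$ and $C_S$ can be canceled. An improvement of the ThO limit by a factor of three would therefore probe the maximal phase. The diphoton width of $H_1$ is about $10\%$ below the SM value. The additional Higgs bosons and $S^\pm$ are light enough for searches with $\tau$ leptons at the LHC. For these we have applied only the criteria of Ref.~\cite{EKT}. We have not recast the multi-$\tau$ and stau searches, which could constrain the masses that we have chosen. The derivation of Eqs.~(\ref{eq:main}) and (\ref{eq:root}) does not depend on these masses. As in Ref.~\cite{EKT}, we have not evaluated hadronic EDMs, which are suppressed by $\cot^2\beta$ or by $m_\tau^2$.

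Next, we comment on EWBG. A small $\hat\mu^2$ suppresses $C_S$. It also means that the additional Higgs bosons obtain most of their masses from electroweak symmetry breaking, which favors a strongly first-order phase transition. At large $t_\beta$, the one-loop correction to the triple Higgs coupling is~\cite{KOS}
\begin{equation}
\frac{\Delta\lambda_{hhh}}{\lambda_{hhh}}\simeq\sum_{i=H_2,H_3,H^+,H^-}\frac{m_i^4}{12\pi^2v^2m_1^2}\Bigl(1-\frac{m_1^2}{2m_i^2}\Bigr)^3\simeq50\%,
\end{equation}
compared with $22\%$ in Ref.~\cite{EKT}. This is only an indication. We have computed neither the phase transition nor the BAU. The effect of $\theta_5$ on the top quark is suppressed by $\cot^2\beta$, so a large phase does not by itself guarantee a sufficient asymmetry.

In this paper, we have studied the molecular EDM constraints on the AKS model with its softly broken $Z_2$ symmetry. The electron--nucleon coupling excludes the two benchmark scenarios of Ref.~\cite{EKT}. It also bounds $|\mathrm{Im}\,\lambda_5|$, independently of the dark sector, when the couplings of the 125 GeV boson have the SM sign. We have constructed a family of potentials that avoids this bound. In this family both $d_e$ and $C_S$ are proportional to $\sin\theta_5$, and one value of $\tan\beta$ satisfies the molecular limits for every phase. The neutrino data can be reproduced at the same time with small Yukawa couplings and without $\mu\to e$ transitions at one loop.

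\end{document}
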